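\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[bottom=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}

\def\bydef{\coloneqq}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\Diff}{\mathrm{diff}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\m}{{\boldsymbol{m}}}
\newcommand{\al}{{\boldsymbol{\alpha}}}

\title{A proof of the Schmidt--Kolchin conjecture by counting roots.}
\author{Claude}
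\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Etesse's theorem, formerly the
Schmidt--Kolchin conjecture: the differentially homogeneous polynomials of
degree \(d\) in \(N+1\) variables have a basis of \((N+1)^d\) explicit
Wronskians, all of order at most \(d-1\). The upper bound on the dimension,
which is the hard half of the theorem, is deduced directly from the fact that a
non-zero polynomial in one variable has no more roots than its degree. We also
recover the consequences for twisted jet differentials on projective spaces.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction.}

This paper gives an elementary proof of the Schmidt--Kolchin conjecture. We
begin with the notation, which is that of \cite{Ete23}. Let \(N\geq 1\). A
\textsl{differential polynomial} is an element of the ring
\[
V\bydef\C\big[X_i^{(k)}\ :\ 0\leq i\leq N,\ k\in\N\big].
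\]
Those of \textsl{order} at most \(k\), which involve only the \(X_i^{(\ell)}\)
with \(\ell\leq k\), form a subring \(V^{(k)}\). For \(P\in V\) and
\(Q\in\C[T]\), let \(Q\cdot P\in V[T]\) be the result of the substitution
\[
X_i^{(k)}\longmapsto\sum_{\ell=0}^{k}\binom{k}{\ell}Q^{(k-\ell)}X_i^{(\ell)}
\]
in \(P\). We call \(P\) \textsl{differentially homogeneous of degree \(d\)}
when \(Q\cdot P=Q^dP\) for every \(Q\). Such polynomials form a vector space
\(V_d^{\Diff}\), and we put
\((V_d^{\Diff})^{(k)}\bydef V_d^{\Diff}\cap V^{(k)}\). Since
\(V_0^{\Diff}=\C\), we take \(d\geq1\) unless otherwise stated.

\begin{conjecture}[Schmidt--Kolchin]
For all \(N\) and \(d\), one has \(\dim V_d^{\Diff}=(N+1)^d\).
\end{conjecture}

Schmidt \cite{Sch79} obtained the lower bound \((N+1)^d\) and raised the
question of equality. For \(N=1\), Kolchin \cite{Kol92} treated the degrees
\(d\leq3\), Reinhart and Sit \cite{RS96} bounded the order by \(d-1\), and
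Reinhart \cite{Rei99} settled every degree. Reinhart also found \((N+1)^d\)
independent determinants in \(V_d^{\Diff}\), for any \(N\).

The general case is due to Etesse \cite{Ete23}. His proof combines highest
weight vectors and Young symmetrizers, a count of the \(d!\) solutions of a
system of PDE's, and a straightening law for Wronskians. We know of two later
proofs. Chen and Merker \cite{CM24} avoid representation theory. They construct
a determinantal basis of the whole ring of differential polynomials on an
affine chart of \(\PP^N\), and then determine the smallest term of each basis
element after a change of chart. Etesse \cite[Section 1.3]{Ete24} replaces
highest weight vectors by the symmetrization of tensors, while importing the
count \(d!\) and the straightening law from \cite{Ete23}.

We prove the full statement of \cite[Theorem 2.5.3]{Ete23} without these tools.

\begin{maintheorem}[Etesse]
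\label{thm: main1}
The Wronskians \(W_{\m,\al}\) of Section \ref{subs: family} form a basis of
\(V_d^{\Diff}\). Consequently,
\[
\dim V_d^{\Diff}=(N+1)^d
\qquad\text{and}\qquad
V_d^{\Diff}=(V_d^{\Diff})^{(d-1)}.
\]
\end{maintheorem}

Here is the idea. Regard \(P\in V_d^{\Diff}\) as a function of \(N+1\) power
series \(f_0,\dotsc,f_N\), and suppose that it is homogeneous of degree \(m_i\)
in \(f_i\). We show that \(P\) is determined by its values on
\textsl{polynomials} satisfying
\[
\deg f_i\leq m_0+\dotsb+m_{i-1}\qquad(0\leq i\leq N).
\]
The reason is that, when \(f_i\) has more roots than this, one of them can be
removed while keeping the value of \(P\) non-zero. Counting monomials in the
coefficients of such polynomials bounds the dimension by
\(d!/(m_0!\dotsm m_N!)\), and these numbers add up to \((N+1)^d\).

This argument, Lemma \ref{lemma: key}, is the contribution of the paper, and to
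our knowledge it is new. The lower bound is Reinhart's, in the form given in
\cite[Section 2.1.1]{Ete23}, where the presentation is credited to Pogudin; we
include a complete proof. Multipliers \(Q\) of degree one already play a
central role in \cite{Ete23,Ete24}. Specializing a parameter so that a common
linear factor cancels is a familiar device in the theory of resultants and of
supersymmetric polynomials (see \cite{Ste85}).

The second main result of \cite{Ete23} concerns the Green--Griffiths bundles
\(E_{k,n}\PP^N\). It follows quickly from Theorem \ref{thm: main1}, and we
include the deduction for completeness.

\begin{maintheorem}[Etesse]
\label{thm: main2}
Let \(d\geq1\) and \(k,n\geq0\).
\begin{enumerate}
\item If \(k\geq d-1\), then
\(H^0(\PP^N,E_{k,n}\PP^N(d))\simeq H^0(\PP^N,E_{d-1,n}\PP^N(d))\).
\item One has \(\sum_{n\geq0}\dim H^0(\PP^N,E_{d-1,n}\PP^N(d))=(N+1)^d\).
\item If \(n>\lfloor(1-\frac1{N+1})\frac{d^2}{2}\rfloor\), then
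\(H^0(\PP^N,E_{k,n}\PP^N(d))=0\).
\end{enumerate}
\end{maintheorem}

\subsection*{Organization of the paper.}
Section \ref{sect: preliminaries} restates differential homogeneity in terms of
power series and splits \(V_d^{\Diff}\) by multidegree.

Section \ref{sect: proof} proves Theorem \ref{thm: main1}. The lower bound is
in Section \ref{subs: family}, the upper bound is in Section
\ref{subs: roots}, and the two are compared in Section \ref{subs: end}.

Section \ref{sect: jets} deduces Theorem \ref{thm: main2}.

\section{Preliminaries.}
\label{sect: preliminaries}

\subsection{Differential polynomials as functions of arcs.}
An \textsl{arc} is a tuple \(f=(f_0,\dotsc,f_N)\in\C[[t]]^{N+1}\). For
\(P\in V\), let \(P(f)\in\C\) be the value of \(P\) at
\(X_i^{(k)}=f_i^{(k)}(0)\). This is a polynomial function of finitely many
coefficients of \(f\), and it vanishes identically only if \(P=0\).

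\begin{lemma}
A differential polynomial \(P\) lies in \(V_d^{\Diff}\) if and only if
\begin{equation}
\label{eq: hom}
P(qf)=q(0)^dP(f)\qquad\text{for every arc \(f\) and every \(q\in\C[[t]]\).}
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule, the identity \(Q\cdot P=Q^dP\), evaluated at \(T=\tau\)
and at the arc \(f\), reads \(P\big(Q(\tau+t)f\big)=Q(\tau)^dP(f)\). As \(Q\)
and \(\tau\) vary, this is \eqref{eq: hom} for all polynomials \(q\). The case
of a series \(q\) follows by truncating it at a high order.
\end{proof}

\subsection{Multidegrees.}
We say that \(P\) has \textsl{multidegree} \(\m=(m_0,\dotsc,m_N)\) if, for each
\(i\), it is homogeneous of degree \(m_i\) in the variables
\(X_i^{(0)},X_i^{(1)},\dotsc\). Apply \eqref{eq: hom} to the arc
\((\lambda_0f_0,\dotsc,\lambda_Nf_N)\), with \(\lambda_i\in\C\), and compare
the coefficients of \(\lambda_0^{m_0}\dotsm\lambda_N^{m_N}\). This shows that
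each multihomogeneous component of an element of \(V_d^{\Diff}\) again
satisfies \eqref{eq: hom}. Taking \(q\) constant shows that only multidegrees
with \(\abs{\m}\bydef m_0+\dotsb+m_N=d\) occur. Hence
\begin{equation}
\label{eq: split}
V_d^{\Diff}=\bigoplus_{\abs{\m}=d}V_\m^{\Diff},
\end{equation}
where \(V_\m^{\Diff}\) is the part of multidegree \(\m\). Given \(\m\), we
write
\[
M_i\bydef m_0+\dotsb+m_{i-1},
\]
so that \(M_0=0\) and \(M_{N+1}=d\), and we set
\[
c(\m)\bydef\prod_{i=0}^N\binom{M_i+m_i}{m_i}=\frac{d!}{m_0!\dotsm m_N!}.
\]

\section{A basis of the differentially homogeneous polynomials.}
\label{sect: proof}

In Sections \ref{subs: family} and \ref{subs: roots}, a multidegree \(\m\) with
\(\abs{\m}=d\) is fixed.

\subsection{A free family of Wronskians.}
\label{subs: family}
Cut \(\{0,\dotsc,d-1\}\) into the consecutive, possibly empty, blocks
\(B_i\bydef\{j: M_i\leq j<M_{i+1}\}\), and put \(n_j\bydef i\) for
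\(j\in B_i\). Call a sequence \(\al=(\alpha_0,\dotsc,\alpha_{d-1})\)
\textsl{admissible} if, on each block \(B_i\), it is strictly increasing with
values in \(\{0,\dotsc,M_{i+1}-1\}\). There are \(c(\m)\) admissible sequences.
For each of them, define \(W_{\m,\al}\in V\) by
\[
W_{\m,\al}(f)\bydef
\det\Big(\big(t^{\alpha_j}f_{n_j}\big)^{(r)}(0)\Big)_{0\leq r,j\leq d-1}.
\]
As a differential polynomial, the entry in row \(r\) and column \(j\) is
\begin{equation}
\label{eq: entry}
\frac{r!}{(r-\alpha_j)!}\,X_{n_j}^{(r-\alpha_j)}\quad\text{if }r\geq\alpha_j,
\qquad\text{and}\qquad 0\quad\text{if }r<\alpha_j.
\end{equation}
These determinants are the polynomials \(W_{\mathcal P}\) of
\cite[Proposition 2.1.2]{Ete23}.

\begin{proposition}[Reinhart]
\label{prop: lower}
The \(c(\m)\) Wronskians \(W_{\m,\al}\) lie in \(V_\m^{\Diff}\), have order at
most \(d-1\), and are linearly independent.
\end{proposition}

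\begin{proof}
The multidegree and the bound on the order are visible in \eqref{eq: entry}. By
the Leibniz rule, replacing \(f\) with \(qf\) multiplies the matrix on the left
by a lower triangular matrix whose diagonal entries all equal \(q(0)\). This
gives \eqref{eq: hom}.

For the independence, give monomials the lexicographic order associated with
\[
X_0^{(d-1)}>\dotsb>X_0^{(0)}>X_1^{(d-1)}>\dotsb>X_1^{(0)}>\dotsb>X_N^{(0)}.
\]
On each block, \(j-\alpha_j\) is non-increasing, and it is non-negative at the
last index. So the diagonal entries are non-zero multiples of the variables
\(Y_j\bydef X_{n_j}^{(j-\alpha_j)}\), and \(Y_0\geq\dotsb\geq Y_{d-1}\). In
particular, the monomial \(Y_0\dotsm Y_{d-1}\) determines \(\al\).

Take any other non-zero term in the expansion of the determinant, and let \(j\)
be the first column in which it leaves the diagonal. There it uses a row
\(r>j\). Its monomial is therefore \(Y_0\dotsm Y_{j-1}\) times a monomial
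containing \(X_{n_j}^{(r-\alpha_j)}\), a variable larger than all of
\(Y_j,\dotsc,Y_{d-1}\). Hence \(Y_0\dotsm Y_{d-1}\) is the least monomial of
\(W_{\m,\al}\). Polynomials with distinct least monomials are linearly
independent.
\end{proof}

\subsection{Removing roots one at a time.}
\label{subs: roots}
The upper bound comes from the following lemma, in which the order of \(P\) is
arbitrary.

\begin{lemma}
\label{lemma: key}
Let \(P\in V_\m^{\Diff}\) be non-zero. Then there are polynomials
\(f_0,\dotsc,f_N\in\C[t]\) such that \(P(f)\neq0\) and \(\deg f_i\leq M_i\) for
every \(i\).
\end{lemma}

\begin{proof}
Start from any arc \(f\) with \(P(f)\neq0\). For \(i=0,1,\dotsc,N\) in turn, we
make \(f_i\) a polynomial of degree at most \(M_i\), while keeping
\(P(f)\neq0\) and leaving \(f_0,\dotsc,f_{i-1}\) unchanged.

The value \(P(f)\) depends continuously on finitely many coefficients of
\(f_i\). After truncating \(f_i\) at a high order and perturbing it slightly,
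we may thus assume that
\[
f_i=a\,(1-u_1t)\dotsm(1-u_et),
\]
with \(a\in\C^*\) and with \(u_1,\dotsc,u_e\in\C\) pairwise distinct. Suppose
that \(e>M_i\), and consider
\[
\varphi(u)\bydef
P\big((1-ut)f_0,\dotsc,(1-ut)f_{i-1},\,f_i,\dotsc,f_N\big).
\]
Since \(P\) has total degree \(M_i\) in its first \(i\) arguments, \(\varphi\)
is a polynomial in \(u\) of degree at most \(M_i\). It is non-zero, because
\(\varphi(0)=P(f)\). Hence \(\varphi(u_\ell)\neq0\) for some \(\ell\). The
series \(q=1-u_\ell t\) is invertible in \(\C[[t]]\) and has \(q(0)=1\), so
\eqref{eq: hom} gives
\[
P\Big(f_0,\dotsc,f_{i-1},\,\frac{f_i}{1-u_\ell t},\dotsc,
\frac{f_N}{1-u_\ell t}\Big)=\varphi(u_\ell)\neq0.
\]
In this new arc, \(f_0,\dotsc,f_{i-1}\) are unchanged and \(f_i\) has lost one
of its \(e\) factors. Repeat this step until only \(M_i\) factors remain.
\end{proof}

Let \(R_\m\) be the space of all polynomials of multidegree \(\m\) in the
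variables \(X_i^{(k)}\) with \(k\leq M_i\). Let
\(\rho\colon V_\m^{\Diff}\to R_\m\) be the linear map that sets the other
variables to zero.

\begin{corollary}
\label{cor: upper}
The map \(\rho\) is injective, and \(\dim V_\m^{\Diff}\leq c(\m)\).
\end{corollary}

\begin{proof}
If \(P\neq0\) and \(f\) is given by Lemma \ref{lemma: key}, then
\(\rho(P)(f)=P(f)\neq0\). There are \(\binom{M_i+m_i}{m_i}\) monomials of
degree \(m_i\) in \(M_i+1\) variables, so \(\dim R_\m=c(\m)\).
\end{proof}

\begin{example}
Let \(N=1\) and \(\m=(1,1)\), so that \(M_0=0\) and \(M_1=1\). The two
Wronskians are \(X_0^{(0)}X_1^{(0)}\) and
\(X_0^{(0)}X_1^{(1)}-X_0^{(1)}X_1^{(0)}\). The map \(\rho\) sends them to the
two monomials \(X_0^{(0)}X_1^{(0)}\) and \(X_0^{(0)}X_1^{(1)}\) of \(R_\m\).
\end{example}

\subsection{Proof of Theorem \ref{thm: main1}.}
\label{subs: end}
By Proposition \ref{prop: lower} and Corollary \ref{cor: upper}, the \(c(\m)\)
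Wronskians \(W_{\m,\al}\) form a basis of \(V_\m^{\Diff}\). By
\eqref{eq: split}, letting \(\m\) vary gives a basis of \(V_d^{\Diff}\). Its
elements have order at most \(d-1\), and their number is
\[
\sum_{\abs{\m}=d}\frac{d!}{m_0!\dotsm m_N!}=(N+1)^d.
\]
This proves the theorem. \qed

\begin{remark}
The proof also shows that \(\rho\) is bijective. In other words, every element
of \(R_\m\) is the truncation of exactly one differentially homogeneous
polynomial of multidegree \(\m\).
\end{remark}

\begin{remark}
The argument works over an algebraically closed field of any characteristic, if
one takes the coefficients of the \(f_i\) as variables and \eqref{eq: hom} as
the definition. Row \(r\) of the Wronskian matrix then lists the coefficients
of \(t^r\), so the factorials disappear from \eqref{eq: entry}. The small
perturbation in Lemma \ref{lemma: key} becomes a generic choice.
\end{remark}

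\section{Consequences for twisted jet differentials on projective spaces.}
\label{sect: jets}

This section follows \cite[Section 3]{Ete23}.

\subsection{Sections of Green--Griffiths bundles.}
Write \(X_i=X_i^{(0)}\), and equip the fraction field of \(V\) with the
derivation \(X_i^{(\ell)}\mapsto X_i^{(\ell+1)}\). An \(\ell\)th derivative has
\textsl{weight} \(\ell\), and weights add under multiplication. On the chart
\(\{X_i\neq0\}\) of \(\PP^N\), the regular sections of the Green--Griffiths
bundle \(E_{k,n}\PP^N\) are the polynomials in
\[
(X_j/X_i)^{(\ell)},\qquad j\neq i,\quad 0\leq\ell\leq k,
\]
whose monomials all have weight \(n\). The charts are glued by the chain rule
(see \cite{Dem97}). For \(d\in\Z\), a global section of \(E_{k,n}\PP^N(d)\) is
thus a family \((s_0,\dotsc,s_N)\) of such polynomials for which \(X_i^ds_i\)
does not depend on \(i\). By GAGA, these are also the holomorphic global
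sections.

\begin{proposition}[Etesse]
\label{prop: link}
For \(d\geq0\), the map \((s_i)\mapsto X_i^ds_i\) identifies
\(H^0(\PP^N,E_{k,n}\PP^N(d))\) with the space of elements of weight \(n\) in
\((V_d^{\Diff})^{(k)}\). For \(d<0\), there is no non-zero global section.
\end{proposition}

\begin{proof}
The element \(P\bydef X_i^ds_i\) determines the section, has weight \(n\), and
lies in \(V^{(k)}[1/X_0]\cap V^{(k)}[1/X_1]=V^{(k)}\). The value \(s_0(f)\)
depends only on the quotients \(f_j/f_0\), so \(P(qf)=q(0)^dP(f)\) whenever
\(q(0)f_0(0)\neq0\). If \(d<0\), taking \(q\) constant forces the polynomial
\(P\) to vanish. If \(d\geq0\), then \eqref{eq: hom} follows by continuity.

Conversely, let \(P\in(V_d^{\Diff})^{(k)}\) have weight \(n\). Define \(s_i\)
by substituting \((X_j/X_i)^{(\ell)}\) for each \(X_j^{(\ell)}\) in \(P\). When
\(f_i(0)\neq0\), equation \eqref{eq: hom} gives \(P(f)=f_i(0)^dP(f/f_i)\).
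Hence \(P=X_i^ds_i\) for every \(i\).
\end{proof}

\subsection{Proof of Theorem \ref{thm: main2}.}
By \eqref{eq: entry}, every monomial of \(W_{\m,\al}\) has weight
\(\sum_j(j-\alpha_j)\). Theorem \ref{thm: main1} therefore shows that
\(V_d^{\Diff}=(V_d^{\Diff})^{(d-1)}\) is graded by weight and has dimension
\((N+1)^d\). With Proposition \ref{prop: link}, this gives (1) and (2).

On the block \(B_i\), the quantity \(j-\alpha_j\) is largest at \(j=M_i\), so
it is at most \(M_i\). The weight of \(W_{\m,\al}\) is thus at most
\[
\sum_{i=0}^Nm_iM_i=\frac12\Big(d^2-\sum_{i=0}^Nm_i^2\Big)
\leq\Big(1-\frac1{N+1}\Big)\frac{d^2}{2},
\]
by the Cauchy--Schwarz inequality. This gives (3). \qed

\end{document}
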